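# Two half-planes suffice: a short proof of the Rellich-type theorem for junctions of stratified media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Humaikani, Bonnet-Ben Dhia, Fliss and Hazard proved that the Helmholtz equation has no nonzero square-integrable solution in a junction of three stratified half-planes. We give a short proof of a stronger statement. Two half-planes suffice, and the stratifications may be arbitrary bounded real functions, provided the squared wavenumber is positive where the half-planes overlap. The proof uses no generalized eigenfunctions, scattering coefficients or traces, and it treats all configurations at once.

## 1. Introduction

Half-planes are open, and equations hold in the sense of distributions. A bounded function is *stratified* in a half-plane $H$ if it depends only on $x$ in Cartesian coordinates for which $H=\{y>0\}$.

Suppose a function is stratified in two half-planes whose boundaries are not parallel. Then it is constant on their intersection, since its derivatives in two independent directions vanish there.

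### Known results

The theorem we reprove is the main result of [1].

**Theorem A** (Al Humaikani, Bonnet-Ben Dhia, Fliss, Hazard). *Let $H_N=\{y>0\}$. For $J\in\{W,E\}$, let $H_J$ be a half-plane with inner normal $(-\sin\theta_J,\cos\theta_J)$, where $\theta_W\in[\pi/2,\pi)$ and $\theta_E\in(-\pi,-\pi/2]$. Put $\Omega=H_W\cup H_N\cup H_E$. Let $k\in L^\infty(\Omega)$ be real and stratified in each of the three half-planes. Assume that each of the three profiles equals a positive constant near $-\infty$ and a positive constant near $+\infty$. If $u\in L^2(\Omega)$ and $\Delta u+k^2u=0$ in $\Omega$, then $u=0$.*

No boundary condition is imposed. For constant $k$, the corresponding statement is due to Rellich [8] in the exterior of a disc. It is due to Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir [2] in a sector of opening greater than $\pi$.

Epstein and Mazzeo [5], and Epstein, Mazzeo, Quinn and Vasy [6], obtain uniqueness theorems for waveguide networks with arbitrary angles by microlocal methods. They work on the whole space, with smooth coefficients and a single background medium, so their setting does not include Theorem A.

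To my knowledge, the only previous proof of Theorem A is the one in [1]. It follows a method that goes back to Weder [9] and is also used in [2, 3]. One expands the trace of $u$ on a whole line in the generalized eigenfunctions of the northern medium. The coefficients of the propagating modes vanish. Expansions in the other two half-planes show that the coefficients continue meromorphically in the spectral parameter, so they all vanish.

### What is new

We give a much shorter argument, which proves the following stronger result.

**Theorem B.** *Let $H_1,H_2$ be half-planes whose boundaries are not parallel. Let $q\in L^\infty(H_1\cup H_2)$ be real and stratified in each of them. Assume that its constant value on $H_1\cap H_2$ is positive. If $u\in L^2(H_1\cup H_2)$ and $\Delta u+qu=0$ in $H_1\cup H_2$, then $u=0$.*

The third half-plane is not needed. Away from the overlap, the profiles need not be positive or eventually constant. They may, for instance, have infinitely many layers. The case of constant $q$ is the planar theorem of [2], which is reproved here and not assumed.

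From [1, 2, 9] we keep two ideas: square integrability excludes propagating modes, and the resulting spectral gap permits analytic continuation. The simplification comes from *working only in the homogeneous sector $H_1\cap H_2$*.

1. Translating a test function inside this sector shows that local averages of $u$ are superpositions of ordinary evanescent plane waves. This uses nothing about the layers except self-adjointness (Lemma 1).
2. The two half-planes give two such superpositions. Along an edge of the sector their frequencies lie on disjoint curves, which forces the averages to vanish (Lemma 2).

### Tools

Apart from elementary analysis, we use two textbook theorems. Both are also used in [1].

**Spectral theorem** [7, Theorem VIII.4]. *Let $A$ be a self-adjoint operator on a separable Hilbert space. There are a finite measure space $(M,m)$, a real measurable function $\lambda$ on $M$, and a unitary map $f\mapsto\hat f$ onto $L^2(M,m)$ such that $\widehat{Af}=\lambda\hat f$ for all $f\in D(A)$.*

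**Unique continuation** ([4]; [7, Theorem XIII.63]). *Let $U\subset\mathbb R^2$ be open and connected, and let $u\in H^2_{\rm loc}(U)$ satisfy $|\Delta u|\le C|u|$ almost everywhere. If $u$ vanishes on a nonempty open subset of $U$, then $u=0$.*

**Notation.** In Sections 2 and 3 we fix $\kappa>0$ and $\gamma\in(0,\pi)$, and put
$$
H=\mathbb R\times(0,\infty),\qquad
S=\{(r\cos\theta,r\sin\theta): r>0,\ 0<\theta<\gamma\},\qquad
X=\{\xi\in\mathbb R:|\xi|\ge\kappa\}.
$$

## 2. Plane waves in the homogeneous sector

**Lemma 1.** *Let $q\in L^\infty(\mathbb R)$ be real, with $q(x)=\kappa^2$ for almost every $(x,y)\in S$. Let $u\in L^2(H)$ solve $\Delta u+q(x)u=0$ in $H$, and let $\phi\in C_c^\infty(S)$ be real. Then there is a finite complex Borel measure $\mu$ on $X$ such that*
$$
\iint_S u(x+s,y+t)\,\phi(x,y)\,dx\,dy=\int_X e^{\,is\xi-t\sqrt{\xi^2-\kappa^2}}\,d\mu(\xi)
\qquad\text{for all }(s,t)\in\overline S. \tag{1}
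$$

*Proof.* Apply the spectral theorem to $A=-\partial_x^2-q$, which is self-adjoint on $L^2(\mathbb R)$ with domain $H^2(\mathbb R)$. Acting in the variable $x$, the map $f\mapsto\hat f$ is unitary from $L^2(H)$ onto $L^2(M\times(0,\infty))$. It commutes with shifts and integrations in $y$.

*Step 1: shifting $u$ vertically.* For $\chi\in C_c^\infty(0,\infty)$, put $u_\chi=\int u(\cdot,y)\chi(y)\,dy\in L^2(\mathbb R)$. The equation gives $-u_\chi''-qu_\chi=u_{\chi''}$. Hence $u_\chi\in H^2(\mathbb R)$ and $Au_\chi=u_{\chi''}$, that is,
$$
\int_0^\infty \hat u(\omega,y)\,\big(\chi''(y)-\lambda(\omega)\chi(y)\big)\,dy=0
\qquad\text{for almost every }\omega\in M.
$$
Let $\chi$ run through a countable subset of $C_c^\infty(0,\infty)$ that is dense for the $H^2$ norm. We find that, for almost every $\omega$, the function $\hat u(\omega,\cdot)$ is an $L^2(0,\infty)$ solution of $w''=\lambda(\omega)w$. Such a solution is zero if $\lambda\le0$, and is a multiple of $e^{-y\sqrt\lambda}$ if $\lambda>0$. So $\hat u$ vanishes outside $P=\{\lambda>0\}\times(0,\infty)$, and for each $t\ge0$,
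$$
\hat u(\omega,y+t)=e^{-t\sqrt{\lambda(\omega)}}\,\hat u(\omega,y)\qquad\text{almost everywhere on }P. \tag{2}
$$

*Step 2: shifting $\phi$ horizontally.* Let $I$ be the projection of $S$ on the $x$-axis. It is either $(0,\infty)$ or $\mathbb R$, and $q=\kappa^2$ almost everywhere on $I$. For $s\in\overline I$, the translate $\phi_s(x,y)=\phi(x-s,y)$ is supported in $I\times(0,\infty)$. Therefore
$$
\partial_s^2\phi_s=\partial_x^2\phi_s=-(A+\kappa^2)\phi_s ,
$$
where $s\mapsto\phi_s$ is smooth with values in $L^2(H)$.

On $P$, put $\beta=\sqrt{\lambda+\kappa^2}\ge\kappa$. There we have $\partial_s^2\widehat{\phi_s}=-\beta^2\widehat{\phi_s}$, with value $\hat\phi$ and derivative $-\widehat{\partial_x\phi}$ at $s=0$. Thus
$$
\widehat{\phi_s}=e^{-is\beta}g_++e^{is\beta}g_-\quad\text{on }P,
\qquad\text{where}\quad
g_\pm=\tfrac12\big(\hat\phi\mp i\beta^{-1}\widehat{\partial_x\phi}\big)\in L^2(P). \tag{3}
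$$
Indeed, for each $n$, both sides solve the same initial value problem in $L^2(\{0<\lambda\le n\}\times(0,\infty))$. Its solution is unique because multiplication by $\beta^2$ is bounded on that space.

*Step 3: pairing.* The left side of (1) is the inner product of $u(\cdot,\cdot+t)$ and $\phi_s$ in $L^2(H)$. By unitarity, (2) and (3), it equals
$$
\sum_\pm\int_P e^{\pm is\beta-t\sqrt{\beta^2-\kappa^2}}\;\hat u\,\overline{g_\pm}\,dm\,dy .
$$
The two measures $\hat u\,\overline{g_\pm}\,dm\,dy$ are finite by the Cauchy–Schwarz inequality. Take $\mu$ to be the sum of their images under the respective maps $\pm\beta:P\to X$. ∎

## 3. Uniqueness along a ray

Along the edge $(s,t)=(r,0)$ of $S$, the plane wave in (1) is $e^{ir\xi}$. Along the other edge, $(s,t)=(r\cos\gamma,r\sin\gamma)$, it is $e^{ir\zeta(\xi)}$, where
$$
\zeta(\xi)=\xi\cos\gamma+i\sqrt{\xi^2-\kappa^2}\,\sin\gamma .
$$

**Lemma 2.** *Let $\mu,\nu$ be finite complex Borel measures on $X$ such that*
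$$
\int_X e^{ir\xi}\,d\mu(\xi)=\int_X e^{ir\zeta(\xi)}\,d\nu(\xi)\qquad\text{for all }r\ge0. \tag{4}
$$
*Then $\mu=0$.*

*Proof.* The range of $\zeta$ is the closed set
$$
\Gamma=\{\pm h(b)+ib: b\ge0\},\qquad h(b)=|\cos\gamma|\sqrt{\kappa^2+b^2/\sin^2\gamma}.
$$
Since $h(0)<\kappa$, the sets $\Gamma$ and $X$ are disjoint.

The open set $\mathbb C\setminus(X\cup\Gamma)$ is connected. To see this, note that $\Gamma$ cuts the upper half-plane into a left, a middle and a right region, the middle one being empty if $\gamma=\pi/2$. These regions are joined to the lower half-plane through the real intervals $(-\kappa,-h(0))$, $(-h(0),h(0))$ and $(h(0),\kappa)$ respectively.

The functions
$$
F(z)=\int_X\frac{d\mu(\xi)}{\xi-z},\qquad G(z)=\int_X\frac{d\nu(\xi)}{\zeta(\xi)-z}
$$
are holomorphic on $\mathbb C\setminus X$ and $\mathbb C\setminus\Gamma$ respectively. For $\operatorname{Im}z<0$, multiply (4) by $e^{-irz}$ and integrate over $r>0$. Fubini's theorem applies since $\operatorname{Im}\zeta\ge0$, and gives $F(z)=G(z)$. By connectedness, $F=G$ on $\mathbb C\setminus(X\cup\Gamma)$. As $X\cap\Gamma=\emptyset$, it follows that $F$ extends to an entire function.

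Now let $\varepsilon\downarrow0$ in the identity
$$
\frac{F(a+i\varepsilon)-F(a-i\varepsilon)}{2\pi i}
=\frac1\pi\int_X\frac{\varepsilon\,d\mu(\xi)}{(a-\xi)^2+\varepsilon^2},\qquad a\in\mathbb R .
$$
The left side tends to $0$ locally uniformly in $a$. The right side is the Poisson integral of $\mu$, which tends to $\mu$ in the sense of distributions. So $\mu=0$. ∎

## 4. Proofs of the theorems

*Proof of Theorem B.* Choose Cartesian coordinates in which $H_1=H$ and $H_1\cap H_2=S$ for some $\gamma\in(0,\pi)$. Let $\kappa^2$ be the value of $q$ on $S$, with $\kappa>0$. Let $R$ be the reflection in the bisector of $S$. It preserves $S$, exchanges $H_1$ and $H_2$, and maps $e_1=(1,0)$ to $(\cos\gamma,\sin\gamma)$.

Let $\phi\in C_c^\infty(S)$ be real. Lemma 1 applies on $H$ to the triple $(q,u,\phi)$, giving a measure $\mu$. It also applies to $(q\circ R,u\circ R,\phi\circ R)$, giving a measure $\nu$. For $r\ge0$, the change of variable $p\mapsto Rp$ gives
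$$
\int_S u(p+re_1)\,\phi(p)\,dp=\int_S (u\circ R)(p+rRe_1)\,(\phi\circ R)(p)\,dp .
$$
By (1), this is exactly (4). Lemma 2 yields $\mu=0$, and then (1) with $s=t=0$ yields $\int_S u\phi=0$.

Since $\phi$ was arbitrary, $u=0$ on $S$. Finally, $\Delta u=-qu\in L^2$ implies $u\in H^2_{\rm loc}$. Unique continuation gives $u=0$ on the connected set $H_1\cup H_2$. ∎

*Proof of Theorem A.* Put $q=k^2$. Since $-\sin\theta_E>0$, the boundaries of $H_N$ and $H_E$ are not parallel, and the open set $H_N\cap H_E$ contains $(x,1)$ for all large $x$. The constant value of $q$ on this set is therefore the value of its northern profile near $+\infty$, which is positive. Theorem B gives $u=0$ on $H_N\cup H_E$. The same argument, with $x\to-\infty$, gives $u=0$ on $H_N\cup H_W$. ∎

## 5. Remarks

**Comparison with the original proof.** The table lists the ingredients of [1] and what takes their place.

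| In [1] | Here |
|---|---|
| Construction, uniform boundedness and completeness of the generalized eigenfunctions (§§2.1, 2.2, 4.1, partly quoted from other work) | The abstract spectral theorem and formula (3) |
| Separate treatment of guided modes (§§4.1, 4.2) | Not needed, since the spectral type plays no role |
| Traces on interior lines and their integrability (§2.3) | One test function and the Cauchy–Schwarz inequality |
| Meromorphic continuation of the eigenfunctions and of the reflection and transmission coefficients (§4.2, Appendix A) | Not needed, since the ray never meets the layers |
| Splitting of a line integral into three parts, computed for right angles, general angles and general profiles (§§3.1, 3.2, 4.3) | Lemma 2 |

**The hypotheses of Theorem B.** One half-plane is not enough, as observed in [2]. For nonzero $a\in C_c^\infty(\kappa,\infty)$, the function
$$
\int a(\xi)\,e^{ix\xi-y\sqrt{\xi^2-\kappa^2}}\,d\xi
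$$
is a nonzero $L^2(H)$ solution with $q=\kappa^2$.

Positivity on the overlap cannot be dropped either. For $q=0$, the function $(x+iy-z_0)^{-2}$ is an $L^2$ solution whenever $z_0$ lies outside the closure of $H_1\cup H_2$.

**Acute junctions.** If the inner normals of $H_1$ and $H_2$ make an acute angle, the hypotheses of Theorem B force $q$ to be constant. So Theorem B does not settle the general question, raised in [1], of branches meeting at angles smaller than $\pi/2$.
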